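\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\lcm}{lcm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Counting divisor permutations by M\"obius inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_{\rm div}(n)$ consist of the permutations of $[1,n]$ that send each integer to one of its divisors or multiples. McNew proved that $(\#S_{\rm div}(n))^{1/n}$ converges to an effectively computable limit, with error $O\bigl(\exp(-(1-\epsilon)\sqrt{\log n\log\log n})\bigr)$, and likewise for the permutations $\pi$ with $\lcm(j,\pi(j))\le n$ for all $j$. We give a short, self-contained proof. A single cancellation in a M\"obius sum replaces the general theorem on divisor graphs used in the original argument, and no sieve is needed. A few more lines improve $1-\epsilon$ to $\sqrt2-\epsilon$.
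\end{abstract}
\maketitle

\section{Introduction}

In \cite{pom} Pomerance studies two sets of permutations $\pi$ of $[1,n]=\{1,\ldots,n\}$. The set $S_{\rm div}(n)$ is defined by requiring that $j\mid\pi(j)$ or $\pi(j)\mid j$ for every $j$, and the larger set $S_{\rm lcm}(n)$ by requiring that $\lcm(j,\pi(j))\le n$. He bounds both counts between exponential functions of $n$ and conjectures that their $n$-th roots converge. McNew \cite{perm} proved this conjecture with an error term.

McNew's proof has two parts. The first, based on a suggestion of Petrov, bounds the effect of deleting one vertex on the number of cycle covers of a graph. The second is the main theorem of his earlier paper \cite{prim}, which evaluates sums of local statistics of the divisor graph. There the integers $a\le n$ are sorted by $i=\lfloor n/a\rfloor$, by the $i$-smooth part $d$ of $a$, and by $\lfloor nd/a\rfloor$. These classes are counted uniformly in all three parameters, and the resulting triple sum is truncated. That theorem concerns bounded statistics, so \cite{perm} must also adapt its proof to an unbounded one, and to the lcm graph. Decompositions by smooth numbers appear earlier in Angelo's work on primitive sets \cite{angelo}. More recently, Davis \cite{davis} applied the theorem of \cite{prim}, with the same error term, to forbidden subgraphs of the divisor graph.

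In this paper we avoid the classification altogether. The new idea is to apply M\"obius inversion to the logarithm of the count itself. In the inverted sum at $x$, the contribution of an integer $a$ is exactly zero if $a$ has a prime factor greater than $x/a$. Few integers remain, and for them an upper bound is enough. The only estimate for primes that we use is $\sum_{p\le x}1/p\ll\log\log x$.

We retain from \cite{prim,perm} the device of deleting the vertices in increasing order, and the observation that a large prime can be divided out of a connected component. We also reprove the graph bound. The idea of exchanging edges between two covers is Petrov's, as presented in \cite[Section 4]{perm}. Our version uses ordinary matchings and needs no division of the covers into four classes. The numerical bounds for the two limits in \cite{perm} are separate computations, which we do not revisit.

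\section{Notation and statement of results}

All graphs are finite and undirected. Apart from the bipartite graph in Section \ref{sec:graph}, they have a loop at every vertex, which adds 1 to its degree. Let $C(G)$ count the permutations $\pi$ of the vertices of $G$ with $\pi(y)$ adjacent to $y$ for every $y$. These are the vertex-disjoint directed cycle covers of $G$, and we call them \emph{covers}. The empty graph has one cover. The function $C$ is multiplicative over disjoint unions. It cannot increase on passing to a subgraph, since a cover of a subgraph can be extended by fixed points. Put
\[R(G,v)=\frac{C(G)}{C(G-v)}\ge 1.\]

For a positive integer $a$ and a real number $x$, let $\mathcal D_{[a,x]}$ and $\mathcal L_{[a,x]}$ be the following graphs on the integers in $[a,x]$. In the first, $i$ and $j$ are adjacent if one divides the other. In the second, they are adjacent if $\lcm(i,j)\le x$. Thus $\#S_{\rm div}(n)=C(\mathcal D_{[1,n]})$ and $\#S_{\rm lcm}(n)=C(\mathcal L_{[1,n]})$.

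The letters $p$ and $q$ denote primes. We write $\mu$ for the M\"obius function, $\tau(a)$ for the number of divisors of $a$, and $P^+(a)$ for its largest prime factor, with $P^+(1)=1$. For $x\ge3$ set
\[L(x)=\exp\left(\sqrt{\log x\log\log x}\right).\]

Our first two statements are Theorems 2.1--2.3 of \cite{perm}.

\begin{theorem}[McNew]\label{thm:graph}
If $v$ has degree $d$ in $G$, then $R(G,v)\le 1+\frac{d^2-d}{2}$.
\end{theorem}

\begin{theorem}[McNew]\label{thm:main}
Let $S$ be either $S_{\rm div}$ or $S_{\rm lcm}$. The limit $c=\lim_{n\to\infty}(\#S(n))^{1/n}$ exists and is effectively computable, and for every $\epsilon>0$,
\[\#S(n)=c^{\,n\left(1+O_\epsilon\left(L(n)^{-1+\epsilon}\right)\right)}.\]
\end{theorem}

They are proved in Sections \ref{sec:graph} and \ref{sec:asym}. Section \ref{sec:improved} adds the following sharpening.

\begin{theorem}\label{thm:sharp}
Theorem \ref{thm:main} holds with $L(n)^{-\sqrt2+\epsilon}$ in place of $L(n)^{-1+\epsilon}$.
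\end{theorem}

\section{Graph theory}\label{sec:graph}

We begin with Theorem \ref{thm:graph}. Let $V$ be the vertex set of $G-v$, and let $V'=\{y':y\in V\}$ be a disjoint copy of it. Form a bipartite graph $B$ by joining $y$ to $z'$ whenever $y$ and $z$ are adjacent in $G-v$. In particular every $yy'$ is an edge. Recording a permutation $\pi$ by the edges $y\,\pi(y)'$ shows that $B$ has $C_0=C(G-v)$ perfect matchings.

For neighbors $u,w\in V$ of $v$, let $N(u,w)$ count the covers of $G$ with $\pi(u)=v$ and $\pi(v)=w$. These correspond to the matchings of $B$ that miss exactly the vertices $u$ and $w'$. Inverting $\pi$ shows that $N(u,w)=N(w,u)$. Also, $N(u,u)$ is the number of perfect matchings containing $uu'$, so $N(u,u)\le C_0$. Lemma \ref{lem:switch} below gives $N(u,w)\le C_0/2$ for $u\ne w$. Hence
\[R(G,v)=1+\sum_{u,w}\frac{N(u,w)}{C_0}\le 1+(d-1)+\frac{(d-1)(d-2)}2=1+\frac{d^2-d}2,\]
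which is the theorem.

\begin{lemma}\label{lem:switch}
If $u\ne w$, then $N(u,w)^2\le\bigl(C_0-N(u,u)\bigr)N(u,u)\le C_0^2/4$.
\end{lemma}

\begin{proof}
The left side counts pairs of matchings $(M_1,M_2)$ in which $M_1$ misses exactly $u,w'$ and $M_2$ misses exactly $w,u'$. Neither matching contains $uu'$ or $ww'$. In the symmetric difference $M_1\triangle M_2$, the vertices $u,u',w,w'$ have degree 1 and all others have degree 0 or 2. So the component of $u$ is a path $P$ whose edges lie alternately in $M_2$ and $M_1$. Starting from $u$, it enters $V'$ only along edges of $M_2$, so it cannot end at $u'$. It therefore ends at $w$ or $w'$.

Exchange the two matchings along $P$, giving $M_i^*=M_i\triangle P$. Only the two ends of $P$ change which matching misses them. Thus $M_2^*$ misses both $u$ and $u'$, one of $M_1^*,M_2^*$ misses both $w$ and $w'$, and nothing else is missed. Add $uu'$ and $ww'$ to the matchings that miss their ends. We obtain two perfect matchings, of which the first avoids $uu'$ and the second contains it.

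This map is injective. Deleting $uu'$ and $ww'$ recovers $(M_1^*,M_2^*)$, and $P$ is then the component of $u$ in $M_1^*\triangle M_2^*=M_1\triangle M_2$. This proves the first inequality, and the second is the AM--GM inequality.
\end{proof}

\section{Asymptotic results for $\#S_{\rm div}(n)$ and $\#S_{\rm lcm}(n)$}\label{sec:asym}

Let $G_{[a,x]}$ stand for $\mathcal D_{[a,x]}$ throughout, or for $\mathcal L_{[a,x]}$ throughout. Define
\[F(x)=\log C(G_{[1,x]}),\qquad f(a,x)=\log R(G_{[a,x]},a)\quad(a\le x).\]
Telescoping and Theorem \ref{thm:graph}, with the trivial bound $d\le x$, give
\begin{equation}\label{eq:telescope}
F(x)=\sum_{a\le x}f(a,x),\qquad 0\le f(a,x)\le 2\log x.
\end{equation}
Now set
\begin{equation}\label{eq:inversion}
H(x)=\sum_{m\le x}\mu(m)F(x/m),\qquad\text{so that}\qquad F(x)=\sum_{m\le x}H(x/m)
\end{equation}
by M\"obius inversion. Both $F(x)$ and $H(x)$ depend only on $\lfloor x\rfloor$. The next two lemmas show that $H$ is small.

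\begin{lemma}\label{lem:cancel}
For $x\ge1$ we have $|H(x)|\le 2T(x)\log x$, where
\[T(x)=\sum_{aP^+(a)\le x}\tau(a).\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:scale}
f(b,y)=f(b/p,\,y/p)\qquad\text{if }p\mid b\text{ and }b\le y<pb.
\end{equation}
Indeed, if $i,j\in[b,y]$ with $p\mid i$ and $p\nmid j$, then $\lcm(i,j)\ge pj>y$, so $i$ and $j$ are not adjacent. The multiples of $p$ therefore form a union of components of $G_{[b,y]}$, and the other components cancel from the ratio $R(G_{[b,y]},b)$. Division by $p$ is an isomorphism from this union onto $G_{[b/p,\,y/p]}$ taking $b$ to $b/p$. This proves the claim.

Insert \eqref{eq:telescope} in the definition of $H$ and collect the terms with $bm=a$:
\[H(x)=\sum_{bm\le x}\mu(m)f\Bigl(b,\frac xm\Bigr)=\sum_{a\le x}\ \sum_{m\mid a}\mu(m)f\Bigl(\frac am,\frac xm\Bigr).\]
Suppose that $aP^+(a)>x$, and let $p=P^+(a)$. The squarefree divisors of $a$ fall into pairs $m,mp$ with $p\nmid m$. By \eqref{eq:scale} with $(b,y)=(a/m,x/m)$, the two terms of each pair cancel, so the inner sum is zero. For every other $a$, the inner sum has absolute value at most $2\tau(a)\log x$.
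\end{proof}

Via $a\mapsto aP^+(a)$, the sum $T(x)$ is a weighted count of the integers up to $x$ that are divisible by the square of their largest prime factor. Such integers are well studied (see \cite{ivic} and its references). The bound we need is a routine application of Rankin's trick \cite{rankin}.

\begin{lemma}\label{lem:rankin}
As $x\to\infty$, we have $T(x)\le xL(x)^{-\sqrt2+o(1)}$.
\end{lemma}

\begin{proof}
Let $x$ be large and put $z=\sqrt{\log x}/\log\log x>1$. Fix $p\le x$ and let $\eta=\log z/\log(z^2p)$, so that $0<\eta<1/2$ and $p^\eta\le z$. The terms of $T(x)$ with $P^+(a)=p$ have $a=pb$ with $b\le x/p^2$ and $\tau(a)\le2\tau(b)$. Their sum is at most
\[2\sum_{P^+(b)\le p}\tau(b)\Bigl(\frac{x}{p^2b}\Bigr)^{1-\eta}
\le\frac{2z^4x}{p}\cdot\frac1{z^2p\,x^\eta}\prod_{q\le p}\bigl(1-q^{\eta-1}\bigr)^{-2}.\]
Since $q^{\eta-1}\le\min(2^{-1/2},z/q)$, the logarithm of the product is $O(z\log\log x)=O(\sqrt{\log x})$. By the AM--GM inequality,
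\[\log(z^2p\,x^\eta)=\log(z^2p)+\frac{\log x\log z}{\log(z^2p)}\ge2\sqrt{\log x\log z}=(\sqrt2+o(1))\log L(x).\]
So these terms contribute at most $(x/p)L(x)^{-\sqrt2+o(1)}$, uniformly in $p$. Summing over $p\le x$ and adding the term $a=1$ gives the lemma.
\end{proof}

It remains to split the second sum in \eqref{eq:inversion}, as in Dirichlet's hyperbola method.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<\theta<\sqrt2$, on which implied constants may depend. The lemmas give
\begin{equation}\label{eq:H}
|H(x)|\le2T(x)\log x\ll\frac{x}{L(x)^\theta\log^2x}\qquad(x\ge3).
\end{equation}
In particular the series
\begin{equation}\label{eq:gamma}
\gamma=\sum_{k=1}^\infty\frac{H(k)}{k(k+1)}
\end{equation}
converges absolutely. Let $n\ge9$, and let $K$ be an integer with $\sqrt n\le K\le n$. Exactly $\lfloor\frac nk\rfloor-\lfloor\frac n{k+1}\rfloor$ values of $m$ have $\lfloor n/m\rfloor=k$. Grouping these terms of \eqref{eq:inversion} for each $k<K$, we get
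\[F(n)-\gamma n=E+\sum_{m\le n/K}H\Bigl(\frac nm\Bigr)-n\sum_{k\ge K}\frac{H(k)}{k(k+1)},\]
where, with braces denoting fractional parts,
\[E=\sum_{k<K}H(k)\left(\Bigl\{\frac n{k+1}\Bigr\}-\Bigl\{\frac nk\Bigr\}\right).\]
Since $L$ is increasing, \eqref{eq:H} yields
\begin{equation}\label{eq:split}
F(n)-\gamma n-E\ll\frac n{L(K)^\theta}\Biggl(\sum_{m\le n}\frac1{m\log^2K}+\sum_{k\ge K}\frac1{k\log^2k}\Biggr)\ll\frac n{L(K)^\theta}.
\end{equation}
Since $T$ is nondecreasing, we also have $|E|\le2KT(K)\log K\ll K^2L(K)^{-\theta}$. Take $K=\lceil\sqrt n\,\rceil$, so that $L(K)=L(n)^{1/\sqrt2+o(1)}$. With $\theta$ close enough to $\sqrt2$ we obtain
\[\log\#S(n)=F(n)=\gamma n+O_\epsilon\bigl(nL(n)^{-1+\epsilon}\bigr).\]

The transpositions $(a\ \,2a)$ with $n/4<a\le n/2$ are disjoint, and any product of them lies in $S(n)$. Hence $\gamma\ge\frac14\log2>0$, and the estimate takes the stated form with $c=e^\gamma$. Every implied constant above is effective and $\#S(n)$ can be found by enumeration, so $c$ can be computed to any prescribed accuracy.
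\end{proof}

\section{Improved error terms}\label{sec:improved}

To prove Theorem \ref{thm:sharp} we bound $E$ by partial summation, which allows a larger $K$.

For $k\ge1$ let $\delta(k)=F(k)-F(k-1)$, where $F(0)=H(0)=0$. The graph $G_{[1,k]}$ contains $G_{[1,k-1]}$, and every additional edge joins two divisors of $k$. So deleting the $\tau(k)$ divisors of $k$ from $G_{[1,k]}$ leaves a subgraph of $G_{[1,k-1]}$. Applying Theorem \ref{thm:graph} to each deletion gives $0\le\delta(k)\le2\tau(k)\log k$. Therefore
\[|H(k)-H(k-1)|=\Bigl|\sum_{m\mid k}\mu(m)\delta(k/m)\Bigr|\le2\tau(k)^2\log k.\]
Partial summation and the elementary bound $\sum_{k\le K}\tau(k)^2\ll K\log^3K$ now give
\[E=\sum_{k<K}\bigl(H(k)-H(k-1)\bigr)\left(\Bigl\{\frac nK\Bigr\}-\Bigl\{\frac nk\Bigr\}\right)\ll K\log^4K.\]
For large $n$, take $K=\lceil n/L(n)^2\rceil$ in \eqref{eq:split}. Then $E\ll nL(n)^{-3/2}$ and $L(K)=L(n)^{1+o(1)}$. With $\theta$ close enough to $\sqrt2$ we get $F(n)=\gamma n+O_\epsilon\bigl(nL(n)^{-\sqrt2+\epsilon}\bigr)$, which proves Theorem \ref{thm:sharp}.

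\section{Final remarks}

The argument of Section \ref{sec:asym} also reproves the asymptotic estimate in the main theorem of \cite{prim}. Suppose that $|f(a,n)|\le A$, and that $f(a,n)$ depends only on the isomorphism type of the component of $a$ in $\mathcal D_{[a,n]}$, rooted at $a$. Then $f(a,\lfloor x\rfloor)$ satisfies \eqref{eq:scale}. Defining $F$ by the sum in \eqref{eq:telescope}, we get $|H(x)|\le AT(x)$, and hence
\[\sum_{a\le n}f(a,n)=\gamma n+O_\epsilon\bigl(AnL(n)^{-1+\epsilon}\bigr).\]
The constant now appears as the single series \eqref{eq:gamma} instead of a triple series.

The exponent $\sqrt2$ in Theorem \ref{thm:sharp} comes from bounding every surviving term of Lemma \ref{lem:cancel} in absolute value, and there may be further cancellation.

\begin{question}
Can $\sqrt2$ in Theorem \ref{thm:sharp} be replaced by a larger constant?
\end{question}

\end{document}
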